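# Linear Spreading and the Delayed Square-Root Law of an Attractive Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas of magnetic balls introduced by Burlatsky, Berberian, Shore and Reinhardt as a model of a precursor film. Balls emerge from a reservoir onto a half-line, and attraction reduces the rate at which a ball leaves a neighbor from $1$ to $a$. We prove that for all $0<a\le1$ and $t\ge a^{-2}$ the mean number of emerged balls is $\min(a^2t,\,a^{3/4}\sqrt t)$, up to absolute constants and powers of $\log(1/a)$. The square-root law therefore holds at long times for every finite attraction. For strong attraction it is preceded by a long period of linear growth, during which the mean displacement of the balls stalls.

## I. Introduction

Precursor films of very different liquids grow as $\sqrt t$. Burlatsky, Berberian, Shore and Reinhardt [1] reproduced this law with metal balls on a vibrating rack. For non-magnetic balls they derived the number of balls $M(t)$ and their mean displacement $r(t)$ from the diffusion equation. They modeled magnetic attraction by multiplying the rate of leaving a neighbor by $a=2(1-p)$, where $p$ is their interaction parameter. From experiments, and from simulations with $a\ge0.4$, they suggested that interactions change only the prefactors and the length of an initial crossover.

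The case $a=1$ is the symmetric exclusion process, and much more is now known about it. This includes the full statistics of the injected mass [2] and, for a step initial state, the Gumbel law of the leading particle [3]. Those results rest on integrability or duality.

For $a<1$ the bulk dynamics is a gradient Ising lattice gas of Katz–Lebowitz–Spohn type [4], also studied as the sticky particle model [5]. Hydrodynamic limits for gradient gases with reservoirs [6] concern a fixed interaction as $t\to\infty$. They do not say when the limit sets in.

At low temperature, Zwerger [7] found that the diffusion constant of the conserved Ising chain scales as $\xi^{-3}$, where $\xi$ is the correlation length. This gives the dynamical exponent $z=5$; see also [8]. Here $\xi\sim a^{-1/2}$, so these equilibrium results suggest a prefactor $a^{3/4}$ and a time scale $a^{-5/2}$. We know of no proof of either for the spreading problem, and of no prediction for the growth before that time.

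The goal of this work is to determine the spreading law uniformly in time and in the strength of attraction. Put
$$\Lambda=2+\log_2(1/a),\qquad \mu(t)=\min\big(a^2t,\;a^{3/4}\sqrt t\,\big),$$
and let $\tau_n$ be the time at which the $n$th ball emerges. Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem.** *For all $0<a\le1$,*
$$c\Lambda^{-2}\mu(t)\le \mathbb EM(t)\le C\Lambda^{4}\mu(t)\qquad(t\ge a^{-2}),\tag{1}$$
$$c\,a^{3/4}\sqrt t\le \mathbb EM(t)\le C\Lambda^{3/2}a^{3/4}\sqrt t\qquad(t\ge\Lambda^2a^{-5/2}),\tag{2}$$
$$c\Lambda^{-3}\Big(\frac n{a^2}+\frac{n^2}{a^{3/2}}\Big)\le\mathbb E\tau_n\le C\Big(\frac{\Lambda n}{a^2}+\frac{n^2}{a^{3/2}}\Big)\qquad(n\ge2\Lambda+2).\tag{3}$$

Section II defines the model. Section III gives the basic equations and proves the lower and upper bounds. Section IV assembles the theorem and its consequences, and Section V summarizes. One lemma is proved in the Appendix.

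## II. Set-up

We use the rules of [1] in continuous time, with the origin at the last permanently filled site. Sites $x\le0$ are always occupied, and sites $x\ge1$ are initially empty. A ball jumps to a vacant neighboring site at rate $1$ if the site behind it is vacant, and at rate $a$ otherwise. When the ball at $0$ jumps to $1$, it is replaced at once and $M$ increases by one.

It is convenient to use the standard zero-range coordinates [9]. Number the balls $1,2,\dots$ in order of emergence. Let $u_i$ be the number of vacant sites between the origin and ball $i$, with $u_i=0$ for balls still in the reservoir. Then $u_1\ge u_2\ge\cdots$, and we set $u_0=u_{-1}=\infty$.

A *pile* is a maximal set of indices with equal $u$, and a *single* is a pile of one ball. The pile at $u=0$ is infinite. Let $D\le M$ be the number of balls with $u_i>0$. The dynamics has three ingredients.

- **Fast jumps.** A single moves by $+1$ and by $-1$, each at rate $1$.
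- **Slow jumps.** In a larger pile, the first member moves by $+1$ and the last member by $-1$, each at rate $a$. The infinite pile has no last member.
- **Deletions.** The jump of ball $M+1$ is followed at once by the map $u\mapsto(u-1)_+$ on all balls, and $M$ increases by one.

The $n$th deletion thus acts on a state with $D=n$ and $u_n=1$.

Let $L=L_f+L_s$ be the generator of the fast and slow jumps. In Dynkin's formula we add the changes caused by deletions separately. All our functions grow polynomially, the total jump rate is at most $2M+1$, and $M(t)$ is dominated by a Poisson variable. Integrability is therefore never an issue.

## III. Analytical estimates

### A. Basic equations

Define the *gaps* and their indicators by
$$G_i=u_i-u_{i+1},\qquad \sigma_i=\mathbf 1\{G_i>0\},\qquad \nu_i=\sigma_{i-1}+\sigma_{i+1},$$
with $\sigma_0=1$. Ball $i$ moves up at rate $\sigma_{i-1}(a+(1-a)\sigma_i)$ and down at rate $\sigma_i(a+(1-a)\sigma_{i-1})$. Hence
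$$Lu_i=a(\sigma_{i-1}-\sigma_i).\tag{4}$$
Write $\Delta$ for the second difference. For any function $\phi$,
$$L\phi(G_i)=\begin{cases}\nu_i\Delta\phi(G_i)-a(2-\nu_i)\,[\phi(G_i)-\phi(G_i-1)],&G_i\ge1,\\ a\nu_i\,[\phi(1)-\phi(0)],&G_i=0.\end{cases}\tag{5}$$
Let $g_v$ be $0$, $1$ or $a$ according as position $v$ holds no ball, a single, or a larger pile. If $\chi(0)=0$, then
$$L\sum_i\chi(u_i)=a\chi(1)+\sum_{v\ge1}g_v\,\Delta\chi(v).\tag{6}$$
Finally, two distinct balls never jump together, so (4) gives
$$L(u_iu_{i+1})=a\,(J_i-J_{i+1}-\nu_iG_i),\qquad J_i=(\sigma_{i-1}+\sigma_i)u_i.\tag{7}$$

### B. Number of balls: lower bound

**Proposition 1.** *For every $n\ge1$, $\ \mathbb E\tau_n\le C(n+\Lambda)(\sqrt a\,n+\Lambda)/a^2$.*

The idea is that slow growth forces few gaps near the reservoir, while a cubic identity forces many.

*Proof.* Put
$$\ell=C_1(an^2+\Lambda^2),\qquad \beta=a/\ell,\qquad Y=\lceil\sqrt\ell/a\rceil,$$
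where $C_1$ is a large absolute constant on which the constants below do not depend. Then $\beta n^2\le1/C_1$ and $\beta Y\le1/2$.

Fix $t>0$. Let $\bar t=\mathbb E(t\wedge\tau_n)$, and write $\langle\cdot\rangle=\bar t^{-1}\,\mathbb E\int_0^{t\wedge\tau_n}\cdot\,ds$. During this time $D\le n$, and there are at most $n$ deletions. We show that
$$\delta=\frac{(n+\sqrt\ell)\sqrt\ell}{a^2\bar t}+\frac{\log(\ell/a)}{\sqrt\ell}$$
is at least an absolute constant $\delta_0$. For large $C_1$ the second term is below $\delta_0/2$, so letting $t\to\infty$ then proves the proposition.

Apply (6) with $\chi(u)=\min(u,v)$. Deletions do not increase $\sum_i\chi(u_i)$, so
$$\langle g_v\rangle\le a\qquad\text{for every }v\ge1.\tag{8}$$

*Step 1: there are balls near the reservoir.* Let $\chi(v)=(v/Y)(1-v/Y)_+$ and $Z=\sum_i\chi(u_i)$. Put $Z_0=aY/1024$ and $U=(1-Z/Z_0)_+$.

Let $S=\sum_{v=1}^Yg_v$, and let $S'$ be the part of this sum with $\min(v,Y-v)\le Y/64$. By (8), $\langle S\rangle\le aY$ and $\langle S'\rangle\le aY/16$. Also $S-S'\le128Z$. When $U>0$, Eq. (6) therefore gives
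$$Y^2LZ\ge a(Y-1)-2S\ge aY/2-2S'.$$
The jumps of $Z$ have size at most $1/Y$ and total rate at most $a+2S$. Hence
$$Z_0Y^2\,L(U^2)\le-aYU+4S'+(a+2S)/Z_0.$$
A deletion raises $U^2$ by at most $2n/(Z_0Y)$. Dynkin's formula yields
$$\langle U\rangle\le\frac14+\frac3{Z_0}+\frac{Z_0Y+2n^2}{a\bar t}\le\frac14+C\delta .$$
For small $\delta$, the event $\mathcal G=\{Z>Z_0/2\}$ thus satisfies $\langle\mathbf 1_{\mathcal G}\rangle\ge1/3$. On $\mathcal G$,
$$\beta\sum_{i:\,u_i\le Y}u_i\ge\beta YZ\ge2^{-11}.\tag{9}$$

*Step 2: slow growth means few gaps.* For $s\ge0$ put
$$B_s=\sum_{i>s}u_i,\qquad e_s=e^{-\beta B_s},\qquad N=\sum_{s\ge0}\sigma_se_s .$$
Let $R_s$ be the total jump rate of the balls $i>s$. By (4),
$$Le_s=e_s\big[-a\sigma_s\sinh\beta+(\cosh\beta-1)R_s\big].\tag{10}$$
Since $u$ is nonincreasing, $\sum_{s<i}e_s\le1/(e^{\beta u_i}-1)$ when $u_i>0$. With (8), the quantity $W=\sum_se_sR_s$ therefore satisfies
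$$\langle W\rangle\le an+2a\sum_{v\ge1}\frac1{e^{\beta v}-1}\le C\ell\log(\ell/a)\le C\delta\ell^{3/2}.\tag{11}$$
The function $F=\sum_s(1-e_s)$ lies in $[0,n]$ and obeys $LF\ge a\beta N-\beta^2W$. A deletion lowers it by at most $\beta n^2\le1$. So
$$\langle N\rangle\le\frac{2n}{a\beta\bar t}+\frac\beta a\langle W\rangle\le C\delta\sqrt\ell.\tag{12}$$

*Step 3: a cubic identity.* Put $\gamma(G)=\frac12(G-1)_+\min(aG,1)$ and $\Gamma(G)=\sum_{j\le G}\gamma(j)$. Then $\gamma(G+1)-\gamma(G)\le aG$ and $\gamma(G)\le G/2$, so (5) gives
$$L\Gamma(G_i)\le\tfrac32a\nu_iG_i-2a\gamma(G_i).$$
Define $Q_s=\sum_{i>s}(i-s)\,[2u_iu_{i+1}+\Gamma(G_i)]$. By (7) and summation by parts,
$$LQ_s\le2a\sum_{i>s}J_i-2a\sum_{i>s}(i-s)\gamma(G_i).$$
Since $(i-s)u_i\le B_s$, we have $Q_s\le3B_s^2$. Since $\gamma(G_{i-1})\le u_{i-1}$, raising any $u_i$ does not lower $Q_s$.

Consider $H=\sum_se_s^2Q_s$. Each jump moves $e_s^2$ and $Q_s$ in opposite directions, so the cross term in $LH$ is nonpositive. Eq. (10), with $2\beta$ in place of $\beta$, gives $\sum_sQ_sL(e_s^2)\le CW$. Also $u_i\sum_{s<i}e_s^2\le e_{i-1}/\beta$. With $\Omega_i=\sum_{s<i}(i-s)e_s^2$, we obtain
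$$LH\le-2a\sum_i\Omega_i\gamma(G_i)+4\ell N+CW.$$
The function $H$ starts at zero and is at most $Cn/\beta^2$. A deletion does not raise $Q_s$, and it multiplies $e_s^2$ by at most $e^{2\beta n}$. All deletions together thus add at most $Cn^3/\beta\le Cn/\beta^2$ to $H$. By (11) and (12),
$$\Big\langle a\sum_i\Omega_i\gamma(G_i)\Big\rangle\le C\delta\ell^{3/2}.\tag{13}$$

*Step 4: the contradiction.* Suppose $\mathcal G$ holds. Let $s_0\ge0$ be the least index with $u_{s_0+1}\le Y$, and put $\rho_i=\sum_{s_0\le s<i}e_s^2$. Using $\beta Y\le1/2$ and (9),
$$\sum_{i>s_0}\rho_iG_i=\sum_{s\ge s_0}e_s^2u_{s+1}\ge\frac1{4\beta}\sum_{s\ge s_0}(e_{s+1}^2-e_s^2)=\frac{1-e_{s_0}^2}{4\beta}\ge\frac c\beta.$$
Replacing $G_i$ by $(G_i-1)_+$ costs at most $n^2\le c/(2\beta)$.

The sequence $e_s$ is nondecreasing and at most $1$, so $\rho_i^2\le2e_i\Omega_i$. For $G\ge2$ we have $(G-1)^2/\gamma(G)\le2(a^{-1}+G)$. The Cauchy–Schwarz inequality now gives
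$$\frac{c^2}{4\beta^2}\le2\sum_i\Omega_i\gamma(G_i)\cdot2\Big(\frac Na+Y\Big).$$
That is, $a\sum_i\Omega_i\gamma(G_i)\ge c\ell^2/(N+2\sqrt\ell)$ on $\mathcal G$.

If $\delta$ is small, Step 1 and (12) show that $\mathcal G\cap\{N\le\sqrt\ell\}$ has average at least $1/6$. The left side of (13) is then at least $c\ell^{3/2}$. Hence $\delta\ge\delta_0$. ∎

### C. A smoothed indicator of piles

For the upper bounds we need to know whether consecutive balls belong to one pile. The sharp indicator fluctuates with every brief excursion of a single. We smooth it by the gambler's-ruin probability $x/y$, corrected for the motion of the other balls.

Let
$$\varphi(x)=x+\sum_{v=1}^{\lceil1/a\rceil}\frac{\min(x,v)}v.$$
This function is concave and increasing, with $\varphi(1)\le C\Lambda$ and $\Delta\varphi(x)\le a-1/x$ for $x\ge1$. Put $\lambda=C_0a$, where $C_0$ is a large absolute constant.

For integers $1\le x\le y\le z\le\infty$ with $x$ finite, define
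$$w_1=\frac{2x}{x+y},\qquad w_2=\frac{x(7z-6y)}{z^2},\qquad w=\begin{cases}\min(w_1,w_2),&z\le2y,\\w_1,&z>2y,\end{cases}$$
with $w=0$ if $y=\infty$. Set
$$q(x,y,z)=w+\lambda\varphi\big(\min(x,y-x)\big),\qquad q(0,y,z)=0.$$

A *window* is an index interval $I=[i,i+K]$ with $i\ge1$ and $1\le K\le\infty$. Choose a pair $\{b,b+1\}\subset I$ and a pivot $d\in\{b,b+1\}$. Put
$$f=\Big(1-\sum_{l\in I,\ l<d}q(u_l-u_{b+1},\,u_{l-1}-u_{b+1},\,u_{l-2}-u_{b+1})\Big)_+,$$
$$h=\Big(1-\sum_{l\in I,\ l>d}q(u_b-u_l,\,u_b-u_{l+1},\,u_b-u_{l+2})\Big)_+ .$$
Let $\theta(I)$ be the maximum of $fh$ over these choices. We set $\theta=0$ for intervals that reach an index $\le0$.

A *border window* of a pile $P$ contains the first or last member of $P$ and has at most $\Lambda$ indices on either side of $P$. For given $K$, a pile of size $k$ has at most $2\Lambda+2$ border windows, and it has none if $K>k+2\Lambda$.

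Gap $j\ge1$ is *clean* if $G_j\ge1$ and $\nu_j=0$. This means that both adjacent piles have at least two members.

**Lemma.**

*(i) If $I$ lies in a pile, then $\theta(I)=1$. If $I$ contains two members of a pile and more than $\Lambda$ indices on one side of it, then $\theta(I)=0$. A window with $\theta>0$ that does not lie in a pile is a border window.*

*(ii) Deletions do not lower $\theta[i,\infty)$.*

*(iii) Let $2\le K\le\infty$, and let $\omega_i>0$ satisfy $\omega_{i\pm1}\ge\omega_i/2$. Then*
$$L\sum_{i\ge1}\omega_i\big(1-\theta[i,i+K]\big)\le a\sum_{j\ \mathrm{clean}}\frac{A_{j,K}}{G_j}+Ca^2\Lambda^2\sum_{[i,i+K]\ \mathrm{border}}\omega_i,\tag{14}$$
*where*
$$A_{j,K}=\omega_{j+1}\theta[j+1,j+1+K]-\omega_j\theta[j+1,j+K]+\omega_{j-K}\theta[j-K,j]-\omega_{j-K+1}\theta[j-K+1,j].$$
*For $K=\infty$ the last two terms are absent, and only border windows of the infinite pile are counted.*

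### D. Number of balls: upper bounds

Write $T=a^2t$.

**Proposition 2.** *For $n\ge2\Lambda+2$, $\ \mathbb P(M(t)\ge n)\le C\Lambda^3T/n$.*

*Proof.* Let $\Psi_\infty=\sum_{i\ge1}(1-\theta[i,\infty))$. It is nonnegative, it starts at zero, and by the Lemma $\Psi_\infty\ge D-\Lambda$.

With $\omega\equiv1$, every $A_{j,\infty}$ vanishes, so $L\Psi_\infty\le Ca^2\Lambda^3$. Deletions do not raise $\Psi_\infty$. Just before $\tau_n$ we have $D=n-1$. The maximal inequality for the nonnegative supermartingale $\Psi_\infty(s)+Ca^2\Lambda^3(t-s)$ gives the claim. ∎

**Proposition 3.** *For all $t$, $\ \mathbb EM(t)^2\le C(\Lambda^3a^{3/2}t+a^{-1})$.*

The proof bounds a weighted mass by itself and absorbs the error, an idea familiar from the fast diffusion equation [10].

*Proof.* Since $M$ is nondecreasing and $\Lambda^4\sqrt a\le C$, we may assume $T\ge4\Lambda$. Now write $\langle\cdot\rangle=t^{-1}\mathbb E\int_0^t\cdot\,ds$, and put
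$$\mathcal N=\sum_{j\ge1}j\sigma_j,\qquad \Xi=\langle\mathcal N\rangle+T+\frac{\mathbb EM(t)^2}T.$$
Note that $\mathbb EM(t)\le\Xi$.

*Step 1: a weighted mass.* By (4), $V=\sum_{j\ge1}j^3G_j$ satisfies $LV=a(6\mathcal N+1)$. The $n$th deletion removes $n^3$ from $V$. Hence
$$\langle V\rangle\le6at\,\Xi,\qquad\mathbb EM(t)^4\le24at\,\Xi.\tag{15}$$

*Step 2: small gaps beside small piles are rare.* Let $k_j$ be the size of the pile containing ball $j+1$. We claim that for every integer $K_1\in[2\Lambda,T]$,
$$\Big\langle\sum_{j\ge1:\ G_j\ge1,\ k_j\le K_1/2}\frac j{G_j}\Big\rangle\le Ca\Lambda^4K_1\,\Xi.\tag{16}$$

For the gaps that are not clean, Eq. (5) gives
$$L\sum_jj\varphi(G_j)\le-\sum_{j:\,G_j\ge1}\frac{j\nu_j}{G_j}+Ca\Lambda(\mathcal N+1).$$
Deletions lower this function, so these gaps contribute at most $Ca\Lambda\Xi$ to (16).

For the clean gaps, take $\omega_i=i+K_1$ and
$$\Psi=\sum_{K=2}^{K_1}\sum_{i\ge1}\omega_i\big(1-\theta[i,i+K]\big).$$
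At a clean gap, $\theta[j+1,j+2]=\theta[j-1,j]=1$, and the sum over $K$ telescopes.

- The first two terms of $A_{j,K}$ sum to at most $K_1-1-\omega_j(1-\theta[j+1,j+1+K_1])$.
- The last two sum to at most $j-\omega_{j-1}=1-K_1$.

By part (i) of the Lemma, $\sum_KA_{j,K}\le-j\,\mathbf 1\{k_j\le K_1/2\}$.

Next we sum $\omega_i=i+K_1$ over all border windows with $K\le K_1$. The pile end contained in such a window adjoins a nonempty gap $j\ge0$ with $i\le j+1$. The terms $i$ therefore sum to at most $C\Lambda K_1(\mathcal N+1)$. A pile of size $k$ has at most $C\Lambda\min(K_1,k+2\Lambda)$ such windows. The terms $K_1$ therefore sum to at most $C\Lambda^2K_1(M+K_1)$. Thus
$$L\Psi\le-a\sum_{j\ \mathrm{clean},\ k_j\le K_1/2}\frac j{G_j}+Ca^2\Lambda^4K_1(\mathcal N+M+K_1).$$

The $n$th deletion changes only the gap $G_n$. It can lower $\theta[i,i+K]$ only for a border window with $i+K+2>n$. Such windows belong to at most $\Lambda+3$ piles, so this deletion raises $\Psi$ by at most $C\Lambda^2K_1(n+K_1)$. All deletions together add at most $C\Lambda^2K_1M(M+K_1)$.

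Since $\Psi\ge0$ and $\Psi$ starts at zero, Dynkin's formula gives (16).

*Step 3: absorption.* By (15), the gaps with $j^2G_j\ge24at$ contribute at most $\Xi/4$ to $\langle\mathcal N\rangle$. Group the other nonempty gaps into dyadic blocks $m\le j<2m$. They satisfy $G_j<24at/m^2$.

Let $A=C_2\Lambda^5$. The blocks with $m^2\le4\Lambda AT$ contribute at most $C\Lambda AT$. The remaining blocks have $4\Lambda AT<m^2<24at$, so there are at most $C\Lambda$ of them. In each of these take
$$K_1=\big\lfloor\min\big(m^2/(AT),\,T\big)\big\rfloor .$$

- By (16), the gaps with $k_j\le K_1/2$ contribute at most $C\Lambda^4\Xi/A$ per block. For large $C_2$ their total is at most $\Xi/4$.
- A block has at most $1+2m/K_1$ nonempty gaps with $k_j>K_1/2$, and none unless $m\le M$. They contribute at most $2m+8(AT+m^2/T)$ per block, and at most $C(\Lambda AT+M^2/T)$ in total.

Altogether, $\Xi\le\Xi/2+C(\Lambda^6T+\mathbb EM^2/T)$. Inserting this in (15), with $at=T/a$, gives
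$$(\mathbb EM^2)^2\le C\big(\Lambda^6T^2/a+\mathbb EM^2/a\big).$$
This implies the proposition. ∎

## IV. Results

**Proof of the theorem.** For $n\ge\Lambda$, Proposition 1 is the upper bound in (3).

Proposition 2 gives $\mathbb E\tau_n\ge cn/(\Lambda^3a^2)$. Proposition 3 and Markov's inequality give $\mathbb E\tau_n\ge cn^2/(\Lambda^3a^{3/2})$ when $n^2\ge C/a$. For smaller $n$, the first of these bounds implies the second. This proves (3).

For the lower bounds on the mass, put $x=c\min(a^2t/\Lambda,\,a^{3/4}\sqrt t)$ with $c$ small. If $x\ge\Lambda$, Proposition 1 gives $\mathbb P(M(t)\ge x)\ge1/2$. If $x<\Lambda$, we use $\mathbb P(M(t)\ge1)=1-e^{-at}\ge1/2$. This proves the lower bound in (1). In the range of (2) we have $x=ca^{3/4}\sqrt t\ge c\Lambda a^{-1/2}$, so $x<\Lambda$ forces $\Lambda\le C$. The lower bound in (2) follows.

For $t\ge a^{-5/2}$, both upper bounds follow from Proposition 3. For $a^{-2}\le t\le a^{-5/2}$, sum the bound of Proposition 2 over $n\le\lceil a^{-2}\rceil$, and bound the remaining tail by Proposition 3:
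$$\mathbb EM(t)\le2\Lambda+3+C\Lambda^4T+a^2\,\mathbb EM(t)^2\le C\Lambda^4T.\qquad∎$$

**Typical growth.** Let $t=a^{-\alpha}$ with $\alpha\ge2$ fixed, and let $a\to0$. Markov's inequality, applied to (1) and (3), shows that in probability
$$\frac{\log M(t)}{\log(1/a)}\longrightarrow\begin{cases}\alpha-2,&2\le\alpha\le5/2,\\[2pt] \alpha/2-3/4,&\alpha\ge5/2.\end{cases}$$

**Mean displacement.** Eq. (4) also holds for the true positions of the balls on the rack, with balls still in the reservoir counted at the origin. Summing over $i$ shows that the mean total displacement is exactly $at$. The mean displacement per ball, defined as a ratio of means as in [1], is therefore $r(t)=at/\mathbb EM(t)$. Up to powers of $\Lambda$:

| Time | $\mathbb EM(t)$ | $r(t)$ |
|---|---|---|
| $a^{-2}\le t\le a^{-5/2}$ | $a^2t$ | $a^{-1}$ |
| $t\ge a^{-5/2}$ | $a^{3/4}\sqrt t$ | $a^{1/4}\sqrt t$ |

Across the first range, $\mathbb EM(t)/\sqrt t$ rises by a factor $a^{-1/4+o(1)}$. No choice of prefactor fits the square-root law there. This does not conflict with the simulations of [1], where $a\ge0.4$ and the two ends of the range differ by a factor below $1.6$.

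## V. Summary

We have determined the growth of the interacting lattice gas of [1] for every strength of attraction and all $t\ge a^{-2}$, up to powers of $\log(1/a)$. The square-root law holds at long times, with prefactor $a^{3/4+o(1)}$, but it sets in only at time $a^{-5/2+o(1)}$. Before then, roughly the first $a^{-1/2}$ balls emerge at the rate $a^{2+o(1)}$. Strong attraction thus changes the growth exponent over a range of times that is unbounded as $a\to0$.

We do not claim that the powers of $\Lambda$ are optimal. We have not treated the position of the rightmost ball.

## Appendix: Proof of the Lemma

### 1. Properties of $q$

Put $\varepsilon=\lambda\varphi(1)\le Ca\Lambda$. The arguments $x,y,z$ are the distances of three consecutive balls from a reference ball. For $x\ge1$ the following hold.

- **(a)** $x/y\le w\le w_1$, $\ w(x,y,y)=x/y$, and $q(y,y,z)=1$.
- **(b)** If $x<y$, a jump of any of the four balls changes $q$ by at most $C/x+\varepsilon$.
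- **(c)** $q(x-1,y-1,z-1)\le q(x,y,z)$. If $q(x,y,z)<1$, then $q(x-1,y,z)\le q(x,y,z)\le q(x+1,y,z)$.
- **(d)** If $x<y$ and the ball at distance $x$ is a single, then $L_fq\le-\lambda(1/x-a)$.

The case $y=\infty$ is immediate, so let $y$ be finite.

Write $w_2=(x/y)\,\zeta(7-6\zeta)$ with $\zeta=y/z$. The factor $\zeta(7-6\zeta)$ is at least $1$ on $[\frac12,1]$ and at least $2$ on $[\frac12,\frac23]$. This gives (a). It also shows that $w$ is continuous and piecewise smooth, with derivatives $O(1/y)$, which gives (b).

For (c) and (d), note that the term $\varphi(\min(x,y-x))$ is jointly concave and does not decrease under a common upward shift. Its second difference in $x$ is at most $a-1/x$. Since $q$ is concave in $x$ and equals $1$ at $x=y$, the second half of (c) follows.

It remains to show that $w$ does not increase under a common downward shift, and that $L_fw\le0$ in the setting of (d). In each case below it suffices to treat the branch that equals $w$, because that branch bounds $w$ from above at all neighboring points.

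*Case $w=w_1$.* The function $w_1=1-(y-x)/(x+y)$ is increasing and concave under a common shift. If $x<y$, then $y<z$ by (a), so the balls at $x$ and $y$ are both singles. Their four jumps change $w_1$ in total by
$$-2(y-x)\Big(\frac1{x+y+1}+\frac1{x+y-1}-\frac2{x+y}\Big)\le0.$$

*Case $w=w_2<w_1$.* Here $x<y$ and $z<3y/2$. Either $y=z$ and these two balls make no fast jumps, or $y\ge3$. In both cases every fast jump, and every common shift, preserves $z\le2y$.

In that region $w_2$ is linear in $x$, linear in $y$, and concave in $z$. A common shift fixes $d_1=z-x$ and $d_2=z-y$, and
$$w_2=1+\frac{6d_2-d_1}z-\frac{6d_1d_2}{z^2}.$$
Since $w_2\le1$, we have $6d_2-d_1\le6d_1d_2/z$. The backward difference in $z$ is therefore nonnegative, and the second difference is at most
$$6d_1d_2\,\frac{2(z^2-1)-(6z^2-2)}{z^2(z^2-1)^2}\le0.$$
This completes (c) and (d).

### 2. Structure of windows

Call a term of $f$ or $h$ *loose* if its argument $x$ is at least $1$. A positive factor has at most $\Lambda$ loose terms. Indeed, by (a) at most one has $x/y>1/2$. Each of the others has $q\ge ax$, hence $x<1/a$, and the next distance is at least $2x$.

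Suppose $I$ contains two members of a pile $P$. Then the maximum defining $\theta(I)$ is attained by any pair in $P\cap I$, and we call $I$ *anchored* at $P$.

To see this, take a pair not contained in $P$, with $d=b+1$; the case $d=b$ is its mirror image. Two adjacent members of $P$ in $I$ produce a term with $x=y\ge1$, and hence $fh=0$, unless they are $b+1$ and $b+2$. In that case, switching to the pair $\{b+1,b+2\}$ keeps $f$ and, by (c), does not lower $h$.

Now let $\theta(I)>0$. Every loose term has $x<y$, so it belongs to a single. If $I$ is anchored at $P$, all its balls outside $P$ are therefore singles. If $I$ is not anchored, all its balls are singles, except possibly a pivot at an end of $I$.

These facts give part (i). Part (ii) follows from (c), since $[i,\infty)$ is anchored at the infinite pile.

### 3. Drift of one window

Let $K\ge2$ and $\theta(I)=fh>0$, with an anchored choice whenever one exists. Let $S_f$ and $S_h$ be the sums of $1/x$ over the loose terms of $f$ and $h$. After any jump, $\theta$ is at least the value given by any choice of pair and pivot.

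*Fast jumps.* In an anchored window no single affects both factors. Otherwise, take $d=b+1$ by symmetry. Only ball $b$ affects both factors, and by (c) it changes them in the same direction. The cross term is thus nonnegative, and (d) gives
$$L_f\theta\ge\lambda(hS_f+fS_h)-2\lambda a\Lambda.$$

*Slow jumps.* First consider the two nearest balls beyond each end of $I$, and the pivot of an unanchored window. By (b), a jump of one of these lowers one factor by at most $CS_f+\Lambda\varepsilon$ or $CS_h+\Lambda\varepsilon$, respectively.

The only other relevant jumps are those of the end members of an anchoring pile $P$. By symmetry, let the first member $e\in I$ jump. Use the pair $\{e+1,e+2\}$ if it lies in $P\cap I$. Otherwise use the pair $\{e,e+1\}$ with pivot $e+1$. Then $h$ falls by at most $CS_h+\Lambda\varepsilon$. The factor $f$ falls by at most
$$q(1,G_{e-1},z)\le2/G_{e-1}+\varepsilon,$$
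and the $2$ can be replaced by $1$ when gap $e-1$ is clean.

If $e-1\in I$, then $1/G_{e-1}\le S_f$. Otherwise $I$ begins at $e$, and we call this end of $I$ *flush*. For large $C_0$ we obtain
$$L\theta(I)\ge\frac\lambda2(hS_f+fS_h)-a\,\theta(I)\sum_{\text{flush ends}}\frac{\kappa}{G}-Ca^2\Lambda^2.\tag{A1}$$
Here $G$ is the adjacent gap, and $\kappa=1$ if that gap is clean and $\kappa=2$ otherwise.

The error term in (A1) is needed only for border windows. Any other window either lies in the interior of a pile or has $\theta=0$, so it satisfies $L\theta\ge0$.

### 4. Summation over windows

*Flush ends at gaps that are not clean.* Let $I=[i,i+K]$ be flush at $i$, with ball $i-1$ a single at distance $G$. If $i=1$, the loss in (A1) is zero. Otherwise, the shifted window $I'=[i-1,i+K-1]$ is anchored at the same pile, and its factors $f',h'$ satisfy $h'\ge\theta(I)$.

If $f'>0$, the first term of (A1) for $I'$ supplies $\lambda h'/(2G)$. After weighting, this pays for the loss $2a\theta(I)/G$, provided $C_0\ge8$. Each such surplus is used only once.

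If $f'=0$, then $q(G,y,z)\ge1$. With $y'=\min(G,y-G)\ge1$, this gives
$$\frac{y'}{3G}\le1-w_1\le1-w\le\varepsilon y'.$$
So $1/G\le3\varepsilon$, and the loss is part of the error term. The other end of a window is treated in the same way.

*Clean gaps.* Let gap $j$ be clean, with $G=G_j$. The flush losses at this gap are the two positive terms of $A_{j,K}$.

The window $[j,j+K]$ is anchored at the pile of $j+1$. It has $f=0$ and $h=\theta[j+1,j+K]$. Consider the slow jumps of the pile of $j$.

- If that pile has at least three members, the jump of ball $j$ makes $f\ge1/G-\varepsilon$.
- If it has two members, their two jumps make $f\ge\frac1{2G-1}-\varepsilon$ and $f\ge\frac1{2G+1}-\varepsilon$, respectively.

Since $\frac1{2G-1}+\frac1{2G+1}\ge\frac1G$, in both cases
$$L\theta[j,j+K]\ge a\,\theta[j+1,j+K]\,(1/G-2\varepsilon).$$
The mirror argument applies to $[j-K+1,j+1]$. Gains at the two ends of one window come from different jumps, so they add. These gains are the two negative terms of $A_{j,K}$, and their errors arise only for border windows. Summing over all windows gives (14). ∎
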